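\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{note}[lemma]{Note}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\chat}{\hat{\mathbb C}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Map}{\operatorname{MCG}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\begin{center}
{\bf On non-contractibility of deformation spaces\\ of quadratic rational maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
We give a short proof of the theorem of Firsova, Kahn and Selinger that quadratic rational maps with a critical cycle of any period $n\ge4$ give rise to non-contractible deformation spaces. The proof applies to every such map whose second critical value lies outside the cycle.

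\section{Introduction}

One way to approach a parameter space of rational maps is to cut it into slices along which some critical orbits are prescribed. For quadratic maps the basic slices were singled out by J.~Milnor \cite{Mi}. In the space $\mathcal M_2$ of conjugacy classes of quadratic rational maps with marked critical points $c_1,c_2$, they are the curves
$$\Per_n=\{f\in\mathcal M_2:\ c_1\text{ has exact period }n\}.$$
For $f\in\Per_n$, let $A$ be the cycle of $c_1$, and put $v=f(c_2)$ and $B=A\cup\{v\}$. The maps with $v\notin A$ form the subset $\Per'_n$.

A.~Epstein \cite{Ep} attached to such data a submanifold $\Def(f,A,B)$ of Teichm\"uller space, the deformation space, and raised the question of its contractibility. T.~Firsova, J.~Kahn and N.~Selinger \cite{FKS} showed that for each $n\ge4$ some map in $\Per'_n$ has a non-contractible deformation space.

Here we give a simpler proof of their theorem. Sections \ref{sec:background} and \ref{sec:def} contain definitions and known facts. The new construction is in Section \ref{sec:branches}: we find a disk $D$ and a branch of $f^{-1}$ on $D$ which extends to a homeomorphism $r$ of $(\chat,A)$ of infinite order up to isotopy. In Section \ref{sec:nc} we observe that $r^n$ and the Dehn twist about $\partial D$ give two independent commuting self-equivalences of $f$. This yields the following.

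\begin{theorem*}
Let $n\ge4$. Then $\Per'_n$ is non-empty, and $\Def(f,A,B)$ is non-contractible for every $f\in\Per'_n$.
\end{theorem*}

The idea that commuting self-equivalences obstruct contractibility is taken from \cite[Lemma 8.3]{FKS}. There they are twists about two disjoint equalizing curves. To find the curves, one locates a suitable end of $\Per_n$ from the leading terms of recursively defined polynomials, and then estimates the whole critical orbit near that end, distinguishing even and odd $n$. Our construction needs no special map, no equation for $\Per_n$, no estimates and no cases. We also prove the obstruction directly, so the Rees component and the projectability results of \cite{FKS} are not needed.

For $n=4$, E.~Hironaka and S.~Koch \cite{HK} obtained the stronger result that there are infinitely many components. The passage from one map to all of $\Per'_n$ can also be deduced from a connectedness theorem of L.~Bartholdi \cite{Ba}. Subsurfaces on which a branched cover acts as a homeomorphism play an important part in M.~Rees's description of spaces of quadratic branched covers \cite{Re}. We use none of these three works.

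\section{Background and notation}\label{sec:background}

Let $P\subset\chat$ be a finite set with at least three points. All homeomorphisms preserve orientation.

\vspace{0.2cm}
\noindent\begin{tabular}{|c|p{11cm}|}
\hline
$\sim_P$ & isotopy relative to $P$\\
\hline
$\Teich(P)$ & classes $[\phi]$ of homeomorphisms of $\chat$, modulo $\sim_P$ and postcomposition with M\"obius maps\\
\hline
$\Mod(P)$ & injections $P\to\chat$ modulo M\"obius maps, a domain in $\C^{\#P-3}$\\
\hline
$\Map(P)$ & homeomorphisms of $\chat$ fixing $P$ pointwise, modulo $\sim_P$\\
\hline
$Q(P)$ & meromorphic quadratic differentials on $\chat$ whose poles are simple and lie in $P$\\
\hline
\end{tabular}
\vspace{0.2cm}

The restriction map $\pi\colon\Teich(P)\to\Mod(P)$ is a holomorphic universal covering. Its deck group is $\Map(P)$, acting by precomposition. The cotangent space to $\Teich(P)$ at $[\phi]$ is $Q(\phi(P))$. See \cite{DH,Hu}.

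A {\it disk} is a closed Jordan domain. The marked points that we list as belonging to a disk always lie in its interior. A homeomorphism is {\it supported} in a set if it is the identity outside that set. We use three elementary facts \cite[Chapters 2 and 3]{FM}.

\begin{enumerate}
\item[(F1)] If $h$ fixes $P$ pointwise and is supported in a disk containing at most one point of $P$, then $h\sim_P\id$ (the Alexander trick).
\item[(F2)] If a disk contains exactly one point of $P$, then every element of $\Map(P)$ has a representative that is the identity on this disk.
\item[(F3)] The Dehn twist about a curve with at least two points of $P$ on each side has infinite order in $\Map(P)$.
\end{enumerate}

\section{Deformation spaces and self-equivalences}\label{sec:def}

\subsection{Quadratic maps with a critical cycle}
The set $\Per'_n$ is non-empty by a classical argument of A.~Gleason. Let $p_k(c)\in\Z[c]$ be the $k$-th iterate of $0$ under $z^2+c$; it is monic of degree $2^{k-1}$. The roots of $p_n$ are algebraic integers, so $p_n'=2p_{n-1}p_{n-1}'+1$ does not vanish at them. Hence $p_n$ has $2^{n-1}$ distinct roots, more than $p_1,\dots,p_{n-1}$ together. Thus some polynomial $z^2+c$ lies in $\Per'_n$, with $v=\infty$.

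From now on we fix $n\ge4$ and an arbitrary $f\in\Per'_n$, and write
$$a_j=f^j(c_1),\qquad j\in\Z/n.$$
The critical values of $f$ are $a_1$ and $v$.

\subsection{The deformation space}
For $[\phi]\in\Teich(B)$, uniformization gives a homeomorphism $\psi$ and a rational map $g$ with $\phi f=g\psi$. The pull-back map $f^*[\phi]=[\psi]$ and the forgetful map $i_*[\phi]=[\phi]$ are holomorphic maps $\Teich(B)\to\Teich(A)$. Their coderivatives at $[\phi]$ are, respectively, the push-forward $g_*\colon Q(\psi(A))\to Q(\phi(B))$ and the inclusion $Q(\phi(A))\subset Q(\phi(B))$; see \cite[\S3]{DH} and \cite[\S3]{Fi}. The {\it deformation space} $\Def(f,A,B)$ is the set on which $f^*$ and $i_*$ agree. In other words, $[\phi]$ belongs to it if and only if
\begin{equation}\label{eq:def}
\phi f=g\psi\quad\text{for some rational map $g$ and some }\psi\sim_A\phi .
\end{equation}

The next lemma is a case of Epstein's smoothness theorem \cite{Ep}, which is quoted in \cite{FKS}. For completeness we include the usual contraction argument, which goes back to W.~Thurston \cite{DH}.

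\begin{lemma}\label{lem:smooth}
$\Def(f,A,B)$ is a one-dimensional complex submanifold of $\Teich(B)$.
\end{lemma}

\begin{proof}
Let $\phi,g$ be as in \eqref{eq:def}. By the implicit function theorem it suffices to show that $g_*q\ne q$ for every non-zero $q\in Q(\phi(A))$. Suppose $g_*q=q$, and let $\sigma$ be the deck involution of $g$. Then $q+\sigma^*q=g^*g_*q=g^*q$, so
$$\int|q+\sigma^*q|=2\int|q|=\int\bigl(|q|+|\sigma^*q|\bigr).$$
The meromorphic function $\sigma^*q/q$ is therefore positive almost everywhere, hence constant, and $\sigma$ permutes the poles of $q$. Since $g$ is injective on $\phi(A)$, each pole is fixed by $\sigma$. But $q$ has at least four poles, and $\sigma$ has two fixed points.
\end{proof}

\subsection{Self-equivalences}
A homeomorphism $h$ fixing $B$ pointwise is a {\it self-equivalence} of $f$ if $hf=fh'$ for some homeomorphism $h'\sim_A h$. The classes of self-equivalences form a subgroup $G_f\subset\Map(B)$; see \cite{FKS,HK}. This group preserves $\Def(f,A,B)$, because \eqref{eq:def} implies $(\phi h)f=g(\psi h')$ and $\psi h'\sim_A\phi h$.

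\section{Homeomorphisms associated to inverse branches}\label{sec:branches}

\subsection{A winding number}
Let $H$ be the group of homeomorphisms $h$ of $\chat$ that shift the cycle, that is, satisfy $h(a_j)=a_{j+k}$ for some $k$ and all $j$.

\begin{lemma}\label{lem:winding}
There is a homomorphism $w\colon H\to\Z$, constant on isotopy classes relative to $A$, with the following property. Every disk $E$ with $E\cap A=\{a_2,a_3\}$ supports a homeomorphism $T$ that fixes $A$ pointwise and has $w(T)=1$.
\end{lemma}

\begin{proof}
For $[\phi]\in\Teich(A)$ choose $\phi$ so that all the points $z_j=\phi(a_j)$ are finite, and put
$$\Lambda[\phi]=\prod_{j\in\Z/n}\frac{z_j-z_{j+1}}{z_j-z_{j+2}}\in\C^*.$$
Each $z_j$ occurs twice in the numerator and twice in the denominator, so the product is M\"obius invariant and $\Lambda$ is well defined. As $\Teich(A)$ is simply connected, $\Lambda=e^{2\pi iL}$ for a continuous function $L$. A shift of the indices does not change the product. Hence for $h\in H$ the number
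$$w(h)=L[\phi h]-L[\phi]$$
is an integer, and by continuity it does not depend on $[\phi]$. It follows that $w$ is a homomorphism. It is constant on isotopy classes by construction.

Given $E$, choose $\phi$ so that $\phi(E)$ is the closed unit disk. Let $\chi\colon[0,1]\to[0,1]$ be continuous, with $\chi(|z_2|)=\chi(|z_3|)=1$ and $\chi(1)=0$. For $0\le s\le1$ let $T_s$ be the homeomorphism supported in $E$ and given in the coordinate $\phi$ by $z\mapsto e^{2\pi is\chi(|z|)}z$. Then $T=T_1$ fixes $A$ pointwise.

Along the path $[\phi T_s]$, the points $z_2,z_3$ are multiplied by $e^{2\pi is}$, while the other $z_j$ stay fixed outside the unit disk. So $z_2-z_3$ winds once around $0$, and the difference of any other pair has winding number zero. The pair $\{z_2,z_3\}$ occurs once in the numerator of $\Lambda$. Since $n\ge4$, it does not occur in the denominator. Thus $w(T)=1$.
\end{proof}

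\subsection{Inverse branches}
On a disk $D$ that avoids the critical values, $f^{-1}$ has two branches $\beta_1,\beta_2$, with disjoint images. If $h$ is supported in $D$, we let $\tilde h$ be the homeomorphism equal to $\beta_kh\beta_k^{-1}$ on $\beta_k(D)$, $k=1,2$, and to the identity elsewhere. Then
$$hf=f\tilde h.$$
If $h$ fixes $B$ pointwise, then $\tilde h$ fixes $A$ pointwise.

\begin{lemma}\label{lem:disk}
Let $S\subset A\setminus\{a_1\}$ be non-empty, and choose a preimage $x'\in f^{-1}(x)$ for each $x\in S$. Then there are a disk $D$ with $D\cap B=S$ and a branch of $f^{-1}$ on $D$ that sends each $x\in S$ to $x'$.
\end{lemma}

\begin{proof}
Join one point $x_0\in S$ to the others by smooth arcs forming an embedded star that meets $B$ only in $S$. Lift the arcs starting from $x_0'$. Suppose that the lift of the arc leading to $x$ does not end at $x'$. Push a thin finger of this arc across $v$, avoiding the rest of the star and the other points of $B$. This is possible because the complement of the star is connected. The arc changes by a loop going once around the critical value $v$, and such a loop interchanges the two sheets of $f$. So the new lift ends at $x'$. After correcting each arc in turn, take for $D$ a thin neighborhood of the star.
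\end{proof}

\begin{lemma}\label{lem:pair}
There are a disk $D$ and a homeomorphism $r\in H$ such that
\begin{equation}\label{eq:pair}
D\cap B=A\setminus\{a_1\},\qquad fr=\id\ \text{ on }D,\qquad r(a_j)=a_{j-1}\ \text{ for all }j,
\end{equation}
and $w(r)\neq0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:disk} with $S=A\setminus\{a_1\}$ and $a_j'=a_{j-1}$. We get a disk $D$ and a branch $\beta$, with $a_1\notin D$ and $a_0\notin\beta(D)$. Extend $\beta$ over the complementary disk to a homeomorphism $r$ of $\chat$ with $r(a_1)=a_0$. Then $(D,r)$ satisfies \eqref{eq:pair}.

Apply Lemma \ref{lem:disk} again, with $S=\{a_2,a_3\}$, $a_2'=a_1$ and $a_3'\ne a_2$. We get a disk $E$ with $E\cap B=\{a_2,a_3\}$ such that each component of $f^{-1}(E)$ contains exactly one point of $A$. Let $T$ be given by Lemma \ref{lem:winding}. It fixes $B$ pointwise, and $\tilde T\sim_A\id$ by (F1).

Since $f\tilde TrT^{-1}=TfrT^{-1}$ is the identity on $T(D)$, the pair $(T(D),\tilde TrT^{-1})$ also satisfies \eqref{eq:pair}. As $w(\tilde TrT^{-1})=w(r)-1$, at least one of the two pairs is as required.
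\end{proof}

\section{Non-contractibility}\label{sec:nc}

We begin with a form of the criterion of \cite[Lemma 8.3]{FKS}.

\begin{lemma}\label{lem:criterion}
If $G_f$ has a subgroup $\Gamma\cong\Z^2$, then $\Def(f,A,B)$ is not contractible.
\end{lemma}

\begin{proof}
Suppose it is contractible. The group $\Gamma$ acts on it by deck transformations of $\pi$. So by Lemma \ref{lem:smooth} the quotient $X=\Def(f,A,B)/\Gamma$ is a connected Riemann surface with fundamental group $\Z^2$. Non-compact surfaces have free fundamental groups, so $X$ is compact. But $\pi$ induces a non-constant holomorphic map $X\to\Mod(B)\subset\C^{n-2}$, contrary to the maximum principle.
\end{proof}

\begin{theorem}
For every $n\ge4$ and every $f\in\Per'_n$, the group $G_f$ contains $\Z^2$, and $\Def(f,A,B)$ is not contractible.
\end{theorem}

\begin{proof}
Take $(D,r)$ from Lemma \ref{lem:pair}, and a disk $D'$ in the interior of $D$ with $D'\cap B=D\cap B$. The only point of $A$ outside $D'$ is $a_1$, and $r^n$ fixes $A$ pointwise. By (F2) there is a homeomorphism $h\sim_A r^n$ supported in $D'$. Let $t$ be a Dehn twist in the annulus between $\partial D'$ and $\partial D$; by (F1), $t\sim_A\id$. The maps $h$ and $t$ fix $B$ pointwise, are supported in $D$, and commute.

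Let $u$ be either $h$ or $t$. Since $r^n$ and $\id$ commute with $r$, we have $rur^{-1}\sim_Au$. By \eqref{eq:pair}, one component of $f^{-1}(D)$ is $r(D)$, and it contains $A\setminus\{a_0\}$. As $f(a_0)\notin D$, the other component contains no point of $A$. The lift $\tilde u$ is the composition of $rur^{-1}$ with a homeomorphism supported in that other component. Therefore, by (F1),
$$\tilde u\ \sim_A\ rur^{-1}\ \sim_A\ u .$$
So $h$ and $t$ are self-equivalences.

Suppose that $h^kt^l\sim_B\id$. Applying $w$ gives $kn\,w(r)=0$, so $k=0$. The curve $\partial D$ separates $\{a_1,v\}$ from the other $n-1$ points of $B$, so $l=0$ by (F3). Thus $h$ and $t$ generate a copy of $\Z^2$ in $G_f$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{note}
The case $n=3$ is excluded only by Lemma \ref{lem:winding}. It has to be excluded: for $n=3$ the space $\Teich(A)$ is a point, and $\Def(f,A,B)=\Teich(B)$ is contractible.
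\end{note}

\begin{note}
For $n=4$ the curve $\partial D$ is of type (4) in the Appendix of \cite{FKS}. In Section 7 of that paper, curves that become inessential both under pull-back and under forgetting $v$ are collapsed to produce postcritically finite maps. For $\partial D$ the collapsed map has degree one, and up to isotopy it is $r^{-1}$.
\end{note}

\end{document}
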